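\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cl}[1]{\mathrm{#1}}
\newcommand{\FO}{\cl{FO}}
\newcommand{\SOM}{\cl{SOM}}
\newcommand{\Grp}{\cl{Grp}}
\newcommand{\Mon}{\cl{Mon}}
\newcommand{\REG}{\cl{REG}}
\newcommand{\CFL}{\cl{CFL}}
\newcommand{\LOGCFL}{\cl{LOGCFL}}
\newcommand{\ATIME}{\cl{ATIME}}
\newcommand{\DSPACE}{\cl{DSPACE}}
\newcommand{\NSPACE}{\cl{NSPACE}}
\newcommand{\Leaf}{\cl{Leaf}^{\cl{FA}}}
\newcommand{\Qo}[1]{\text{\rm mon-}Q^{1}_{#1}}
\newcommand{\Qs}[1]{\text{\rm mon-}Q^{\star}_{#1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\mv}{\operatorname{mv}}
\newcommand{\id}{\mathit{id}}
\newcommand{\lin}{\le_{\cl{lin}}}
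\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{On Second-Order Monadic Groupoidal Quantifiers without Built-in Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single second-order monadic groupoidal quantifier captures $2^{\LOGCFL}$ without built-in arithmetic. Equivalently, finite leaf automata with context-free leaf languages accept exactly this class. This answers the main open question of Kontinen and Vollmer and an earlier question of Peichl and Vollmer. One fixed language and formulas of quantifier rank one, without order or equality, suffice, whereas the number of set variables cannot be bounded. We also determine the exact power of visibly pushdown, linear, one-counter and deterministic context-free leaf languages, and we capture $\ATIME(n)$ with a single monoidal quantifier and addition.
\end{abstract}

\maketitle

\section{Introduction}

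\noindent A language $L$ gives rise to a second-order monadic quantifier: run through all assignments to a tuple of set variables, write down one letter for each, and ask whether the resulting word is in $L$. The quantifier is called monoidal if $L$ is regular and groupoidal if $L$ is context-free. The assignments can be sorted position by position or variable by variable, which gives two semantics, $Q^1_L$ and $Q^\star_L$.

Kontinen and Vollmer \cite{KV} proved that nested groupoidal quantifiers collapse to a single one:
\begin{equation}\label{old}
\SOM(\Qo{\Grp})\equiv\Qo{\Grp}\FO(+,\times)\equiv\Qs{\Grp}\FO\equiv\SOM(\Qs{\Grp})\equiv 2^{\LOGCFL}.
\end{equation}
Here $2^{\LOGCFL}$ consists of the languages whose tally versions are in $\LOGCFL$. Their main open question was whether the predicates $+$ and $\times$ can be removed from \eqref{old}. By a theorem of Galota and Vollmer \cite{GV}, the logic $\Qo{\Grp}\FO$ defines the class $\Leaf(\CFL)$ of languages accepted by finite leaf automata with context-free leaf languages. The power of this class had been left open by Peichl and Vollmer \cite{PV}. To our knowledge, the best lower bound so far is due to Lohrey \cite{Loh}, who showed that it contains a PSPACE-complete language.

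We prove that the arithmetic can be removed, and the order and equality along with it. Let $\FO_1$ consist of the first-order formulas of quantifier rank one that use no built-in symbols at all. There is a context-free language $L_0$ such that (see Theorem \ref{main})
\begin{equation}\label{new}
\Qo{L_0}\FO_1\equiv\Qo{\Grp}\FO\equiv\Leaf(\CFL)\equiv 2^{\LOGCFL}.
\end{equation}
This normal form is tight in two respects: quantifier-free formulas do not suffice, and no fixed number of set variables suffices (Theorem \ref{hier}).

The collapse is not peculiar to the full class $\CFL$. We show in Theorem \ref{classes} that arithmetic and nesting are equally redundant for its standard subclasses, and that
\begin{gather*}
\Leaf(\cl{VPL})=\ATIME(n),\qquad \Leaf(\cl{DCFL})=2^{\cl{LOGDCFL}},\\
\Leaf(\cl{DOCL})=\Leaf(\cl{DLIN})=\DSPACE(n),\\
\Leaf(\cl{OCL})=\Leaf(\cl{LIN})=\NSPACE(n).
\end{gather*}
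The leaf languages here are the visibly pushdown, deterministic context-free, (deterministic) one-counter and (deterministic) linear languages.

For monoidal quantifiers, $\ATIME(n)$ was characterized in \cite{KV} using arbitrary nesting together with $+$ and $\times$. We show that one occurrence of one fixed quantifier, with $+$ alone, is enough (Theorem \ref{monoid}). The second open question of \cite{KV} was whether $\SOM(\Qs{\Mon})$ defines non-regular languages. It does not. This can be derived from recent work of Filiot, Lhote and Reynier \cite{FLR}, generalized by Colcombet, Lhote and Ohlmann \cite{CLO}, and we include a short direct proof.

Our proofs use several known ideas. Simulating a linear bounded automaton with a counter and a unary ruler goes back at least to Monien \cite{Mon}. Comparing two compressed words letter by letter with a visibly pushdown automaton is due to Lohrey \cite{Loh}, and encoding sums as positions in such words to Berman et al.\ \cite{BKLPR}. Barrington's theorem \cite{Bar} was applied to leaf languages by Hertrampf et al.\ \cite{HLSVW}. The obstacle specific to $Q^1_L$ is that it offers no direct way to repeat one exponentially long ruler exponentially often. We generate rulers of all lengths, mixed together, and let the simulated configuration select those of the right length by its own magnitude.

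\section{Preliminaries}

\noindent Our notation follows \cite{KV}. Input strings are nonempty, and a string $w$ of length $n$ is identified with the usual structure on $\{0,\dots,n-1\}$. The logic $\FO$ has the built-in symbols $=$, $<$, $\min$ and $\max$, and $\SOM$ is monadic second-order logic. Further built-in predicates are listed in parentheses. A letter is \emph{neutral} for $L$ if inserting or deleting it never affects membership in $L$. We write $\val_B(y)$ for the number with base-$B$ digits $y$, most significant first, and $y^R$ for the reversal of $y$.

\subsection{Generalized quantifiers}
Let $L$ be a language over the ordered alphabet $(a_1,\dots,a_s)$, and let $\varphi_1,\dots,\varphi_{s-1}$ be formulas with free set variables $X_1,\dots,X_k$. An assignment to these variables over $w$ is a word $x\in\Delta^{n}$, where $\Delta=\{0,1\}^k$. Its \emph{label} is $a_i$ for the least $i$ such that $\varphi_i$ holds, and $a_s$ if there is no such $i$. The \emph{leaf string} lists the labels of all assignments. For $Q^1_L$ they are listed in the lexicographic order of $\Delta^n$. For $Q^\star_L$ they are sorted first by $X_1$, then by $X_2$, and so on, each set being read as a bit string. The formula $Q_L\overline X[\varphi_1,\dots,\varphi_{s-1}]$ holds if the leaf string is in $L$.

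The logic $\Qo{L}\FO$ allows one application of $Q^1_L$ to first-order formulas, and $\SOM(\Qo{L})$ allows arbitrary nesting. A class of languages as subscript makes all its members available. The subscripts $\Grp$ and $\Mon$ refer to word problems of finite groupoids and monoids. Groupoid word problems are context-free, and every context-free language is the preimage of one under a length-preserving homomorphism \cite{BLM}. Hence $\Grp$ and $\CFL$ are interchangeable, at the cost of Boolean combinations of the $\varphi_i$. The same holds for $\Mon$ and $\REG$.

\begin{defi}
$\FO_1$ is the set of Boolean combinations of formulas $\exists z\,\alpha$, where $\alpha$ is a Boolean combination of atoms $P_a(z)$ and $X_i(z)$.
\end{defi}

Such a formula can only tell which pairs $(w_j,x_j)$ occur.

\begin{thm}[\cite{KV}]\label{KV}
Under either semantics, $\SOM$ with $+$, $\times$ and all groupoidal quantifiers captures $2^{\LOGCFL}$. With $+$, $\times$ and all monoidal quantifiers it captures $\ATIME(n)$.
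\end{thm}

\subsection{Finite leaf automata}
A finite leaf automaton is a nondeterministic finite automaton whose transitions give a nonempty ordered list of successors and whose states are labelled by letters. It accepts $w$ with leaf language $L$ if the labels of the leaves of its computation tree on $w$, read from left to right, form a word of $L$. The class of languages so accepted is $\Leaf(L)$, and $\Leaf(\CC)=\bigcup_{L\in\CC}\Leaf(L)$.

\begin{thm}[\cite{GV}]\label{GV}
If $L$ has a neutral letter, then $\Leaf(L)\equiv\Qo{L}\FO$. Furthermore, $\SOM(\Qo{\Mon})\equiv\REG$.
\end{thm}

It is convenient to let a leaf carry a word. We call $f\colon\Sigma^+\to\Gamma^*$ a \emph{leaf map} if, for some finite ordered alphabet $\Delta$,
\[ f(w)=\prod_{x\in\Delta^{|w|}}\mu(w,x), \]
where the product is in lexicographic order and $\mu(w,x)\in\Gamma^*$ is determined by the last state of a deterministic finite automaton reading $w$ and $x$ in parallel. For example, the leaf string of a $\Qo{L}\FO$-sentence is given by a leaf map.

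\begin{lem}\label{maps}
Leaf maps are closed under concatenation, reversal, homomorphic images and changes on finitely many arguments. If $f$ is a leaf map and $L$ has a neutral letter, then $f^{-1}(L)\in\Leaf(L)$.
\end{lem}
\begin{proof}
For concatenation, take the disjoint union of the two alphabets, one below the other, and output the empty word on mixed words. For reversal, reverse the order of $\Delta$ and all outputs. The other two operations affect only $\mu$.

For the last claim, let $p\ge1$ bound the lengths of the outputs and branch over $\Delta\times\{1,\dots,p\}$. A path with first components $x$ and second components $1,\dots,1,j$ receives the $j$th letter of $\mu(w,x)$, if there is one. All other paths receive the neutral letter.
\end{proof}

\subsection{Complexity theory}
Linear resource bounds always mean $O(n)$. We write $A\lin K$ if $A$ many-one reduces to $K$ by a deterministic machine with linear work space and a write-only output tape. Logarithmic space on the tally version of $w$ is the same as linear space on $w$. Therefore
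\[ 2^{\LOGCFL}=\{A\mid A\lin K\text{ for some }K\in\CFL\}, \]
and $2^{\cl{LOGDCFL}}$ is obtained in the same way from $\cl{DCFL}$.

We denote by $\cl{OCL}$ and $\cl{LIN}$ the classes accepted by one-counter automata and by one-turn pushdown automata, and by $\cl{DOCL}$ and $\cl{DLIN}$ their deterministic versions. The first two are contained in nondeterministic and the last two in deterministic logarithmic space. $\cl{VPL}$ is the class of visibly pushdown languages \cite{AM}, for which each input letter determines whether the automaton pushes, pops or leaves the stack alone. It is contained in $\ATIME(\log n)$ \cite{Dym}. All these classes are closed under adding a neutral letter.

Greibach's language $H$ is context-free, and every context-free language is, up to the empty word, a homomorphic preimage of $H$ \cite{Gre}. We write $\cl{pad}(H)$ for $H$ with a neutral letter added.

\section{Groupoidal quantifiers}

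\noindent In this section we prove \eqref{new} and show that it is tight. We begin with a machine model whose steps are simple arithmetic operations.

A \emph{cyclic machine} with base $B\ge2$ has a finite state set $Q$, with an initial and a halting state, and a tape holding a word over $\{1,\dots,B-1\}$. The digit $1$ serves as the blank. A transition $(q,d)\to(q',d')$ takes the configuration $(q,dy)$ to $(q',yd')$ and may output a letter. Suppose that the tape has $m$ digits and value $c$, and let $N=B^{m-1}$. Since no digit is zero, $N\le c<BN$, and the transition has the effect
\begin{equation}\label{step}
c=dN+c'\ \longmapsto\ Bc'+d'\qquad(0\le c'<N).
\end{equation}
A shortest halting run has at most $|Q|B^m$ steps. By an \emph{encoding} we mean a homomorphism $h$ that maps every input letter to a word in $\{1,\dots,B-1\}^\ell$, for some $\ell\ge 1$.

\begin{lem}\label{cyclic}\
\begin{enumerate}[\rm(1)]
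\item For each output alphabet there is a deterministic cyclic machine $U$ with the following property. For every function $f$ computable in linear space there is an encoding $h$ such that $U$, started on $h(w)$, halts with output $f(w)$.
\item For each $A\in\NSPACE(n)$ there are a cyclic machine and an encoding $h$ such that, for all $p\ge0$, the machine can halt on $h(w)1^p$ iff $w\in A$. If $A\in\DSPACE(n)$, the machine can be taken deterministic.
\end{enumerate}
\end{lem}
\begin{proof}
A cyclic machine can mark the first cell in its first step and then imitate a move to the left by a rotation of the tape. So it can simulate any one-tape machine that stays on the cells of its input. This gives (2), with blanks in $h(a)$ providing the work space. For (1), simulate a universal machine. Let $h(a)$ consist of a separator, a description of a machine for $f$, a code for $a$, and enough blanks for the constant-factor space overhead.
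\end{proof}

For $m\ge1$ define the \emph{block}
\[ R_m=(\mathtt a^N\mathtt b^N)^B,\qquad N=B^{m-1}. \]
It consists of $2B$ runs of length $N$. The next lemma provides the initial tape in unary, followed by many blocks of the matching size.

\begin{lem}\label{string}
Let $h$ be an encoding with word length $\ell$, and let $t\ge1$. There are $\FO_1$-formulas whose $Q^1$-leaf string on any $w$ of length $n$, after deleting a letter $e$, has the form
\begin{equation}\label{form}
\diamond^{v}\,\$\,\diamond^{v'}R_{m_1}R_{m_2}\cdots R_{m_g},
\end{equation}
where $v=\val_B(h(w))$ and at least $2^{tn}$ of the indices $m_j$ equal $\ell n$.
\end{lem}
\begin{proof}
Choose $r\ge2\ell$ such that $D=B^r-1\ge4^t$, and put $E=B^r$. Let $y_1\cdots y_p$ be the letters of the word $(R_1\cdots R_r)^{2^t}$. Take $k$ so large that $\Delta=\{0,1\}^k$ contains, in increasing order,
\begin{itemize}
\item a copy $C$ of the lexicographically ordered set $\{0,\dots,B-1\}^\ell$,
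\item a set $S$ of $D$ letters, and
\item letters $s_1<\dots<s_p$.
\end{itemize}
Label $x\in\Delta^n$ as follows.
\begin{itemize}
\item If $x\in C^n$, the label is $\$$ when $x_j=h(w_j)$ for all $j$, and $\diamond$ otherwise.
\item If $x\in(S\cup\{s_q\})^n$ and $s_q$ occurs in $x$, the label is $y_q$.
\item In all other cases the label is $e$.
\end{itemize}
These conditions are expressible in $\FO_1$.

Ignore the label $e$ from now on. The words in $C^n$ come first, and they yield $\diamond^v\$\diamond^{v'}$. Define
\[ Z_0=\epsilon,\qquad Z_{i+1}=Z_i^{\,D}\;y_1^{E^i}\cdots y_p^{E^i}. \]
We claim that, for every $u\in S^{n-i}$, the words outside $C^n$ with prefix $u$ yield $Z_i$. This is clear for $i=0$. For the step from $i$ to $i+1$, consider the letter after $u$. Each of the $D$ letters of $S$ contributes $Z_i$. The letter $s_q$ contributes one $y_q$ for each of the $E^i$ continuations over $S\cup\{s_q\}$. Other letters contribute nothing. Hence the leaf string is $\diamond^v\$\diamond^{v'}Z_n$.

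Repeating every letter of $R_\rho$ exactly $E^i$ times gives $R_{\rho+ri}$. So $Z_n$ is a product of blocks, and for $1\le\rho\le r$ and $i<n$ the block $R_{\rho+ri}$ occurs $2^tD^{n-1-i}$ times. If $\ell n=\rho+ri$, then $i<n/2$, and thus $n-1-i\ge(n-1)/2$. Therefore $R_{\ell n}$ occurs at least $2^t4^{t(n-1)/2}=2^{tn}$ times.
\end{proof}

\begin{lem}\label{counter}
For every cyclic machine $U$ there is a one-counter automaton $T$, deterministic if $U$ is, with the following property. Suppose that $T$ reads a word \eqref{form} in which $v$ is the value of a tape with $m$ digits. Then $T$ simulates one step of $U$ for each block $R_m$, until $U$ halts. It carries out the transitions of $U$ only at moments when its counter is zero.
\end{lem}
\begin{proof}
The automaton first loads $v$ into its counter and skips $\$\diamond^{v'}$. It keeps the state of $U$ in its finite control, where it also counts the runs of the current block. Suppose that it enters a block with run length $N$ and counter value $c$. During the first $B$ runs it decrements the counter on each letter, until some letter finds the counter at zero.

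If this never happens, then $c\ge BN$. In this case $T$ increments on each letter of the last $B$ runs, which restores $c$.

Otherwise it happens in some run $d+1\le B$, after $c'<N$ letters of that run, and $c=dN+c'$. If $d\ge1$, then $T$ now carries out a transition $(q,d)\to(q',d')$ of $U$. Whatever the value of $d$, it increments on this letter and on the remaining letters of the run, reaching $N-c'$. In run $d+2$ it decrements back to zero, after which $c'$ letters of that run remain. If $d=0$, it adds $1$ for each of them, which restores $c$. If $d\ge1$, it adds $B$ for each of them, and it adds $d'$ on entering run $d+3\le2B$. The rest of the block is skipped.

Thus the block performs \eqref{step} if $N\le c<BN$, and it changes nothing otherwise. By induction the counter always holds, between blocks, the value of a tape with $m$ nonzero digits. So the blocks that perform a step are exactly the blocks $R_m$.
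\end{proof}

These lemmas give a transfer result for arbitrary languages.

\begin{prop}\label{transfer}
For every language $K$ there is a language $K^\flat$ with a neutral letter such that every $A\lin K$ is definable in $\Qo{K^\flat}\FO_1$. If $K$ is context-free or deterministic context-free, then so is $K^\flat$.
\end{prop}
\begin{proof}
Take $U$ from Lemma \ref{cyclic}(1) and $T$ from Lemma \ref{counter}, and let $T$ ignore the letter $e$. Let $K^\flat$ consist of the words on which $T$ drives $U$ to its halting state with an output in $K$.

Suppose that $f$ reduces $A$ to $K$ in linear space, and let $h$ be the corresponding encoding. For some $t$, the machine $U$ halts on $h(w)$ within $2^{t|w|}$ steps. On the leaf string given by Lemma \ref{string}, the automaton $T$ therefore completes the run of $U$, with output $f(w)$. So the leaf string is in $K^\flat$ iff $w\in A$.

Now let $P$ be a pushdown automaton for $K$. Keep the counter of $T$ as a pile of new symbols on top of the stack of $P$. Whenever $U$ outputs a letter, the pile is empty, so the letter can be fed to $P$. When $U$ halts, store the verdict of $P$ and skip the remaining input. This automaton accepts $K^\flat$. If $P$ is deterministic, we take it in the usual normal form in which it neither blocks nor loops and reports after each prefix whether it accepts. The new automaton is then deterministic.
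\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
There is a context-free language $L_0$ such that
\begin{align*}
\Qo{L_0}\FO_1&\equiv\Qo{\cl{pad}(H)}\FO\equiv\Qo{\Grp}\FO\equiv\Qs{\Grp}\FO\\
&\equiv\SOM(\Qs{\Grp},+,\times)\equiv\Leaf(\CFL)\equiv2^{\LOGCFL}.
\end{align*}
\end{thm}
\begin{proof}
All these classes are contained in $2^{\LOGCFL}$ by Theorems \ref{KV} and \ref{GV}, and the two logics with $Q^\star$ contain it by \eqref{old}. Let $L_0=H^\flat$ and $A\in2^{\LOGCFL}$. Then $A\lin K$ for some context-free $K$, by a reduction that we may assume to have nonempty outputs. Greibach's theorem gives $A\lin H$. By Proposition \ref{transfer}, $A$ is definable in $\Qo{L_0}\FO_1$, hence in $\Qo{\Grp}\FO$, and it belongs to $\Leaf(L_0)$.

Finally, let $f$ be the leaf map of the defining sentence, and let $g$ be a homomorphism reducing $L_0$ to $H$. Then $g\circ f$ is a leaf map reducing $A$ to $H$. By Lemma \ref{maps} and Theorem \ref{GV}, $A$ is definable in $\Qo{\cl{pad}(H)}\FO$.
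\end{proof}

In particular, $\Leaf(\CFL)$ contains all context-sensitive languages and is closed under the Boolean operations.

Theorem \ref{main} is the second-order counterpart of the quantifier-free normal form for $\LOGCFL$ in \cite{LMSV}. Here the quantifier rank cannot be lowered to zero, because the leaf string of quantifier-free formulas depends only on the length of $w$ and on its first and last letters. The number of set variables cannot be bounded either.

\begin{thm}\label{hier}
For every $k$ there is a language in $\Qo{L_0}\FO_1$ that is not defined by any sentence of $\Qo{\Grp}\FO(+,\times)$ or $\Qs{\Grp}\FO(+,\times)$ binding at most $k$ set variables.
\end{thm}
\begin{proof}
We diagonalize. Describe each such sentence over $\{0,1\}$ by a bit string $p$ that lists its semantics, its first-order formulas and a grammar in Chomsky normal form for its language. Let $A$ consist of the words $w=1^j0p$ such that $|p|^2\le|w|$ and $w$ satisfies the sentence described by $p$.

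The formulas in $p$ can be evaluated on $w$ in space $O(|p|\log|w|)$, which is $O(|w|)$. An assignment has at most $k|w|$ bits. So the grammar and the leaf string can be computed from $w$ in linear space. The membership problem for grammars in Chomsky normal form, with the grammar as part of the input, is in $\LOGCFL$. Indeed, an alternating machine can guess a derivation in logarithmic space and polynomial tree size \cite{Ruz}. Since $\LOGCFL$ is closed under complement \cite{BCDRT}, the complement of $A$ is in $2^{\LOGCFL}$, and Theorem \ref{main} applies to it. If a sentence with description $p$ defined this complement, then for large $j$ the word $1^j0p$ would be in $A$ iff it were not.
\end{proof}

\section{Monoidal quantifiers}

\noindent We first dispose of the case without arithmetic. As noted in the introduction, the following also follows from \cite{FLR,CLO}.

\begin{prop}\label{reg}
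$\Qs{\Mon}\FO\equiv\SOM(\Qs{\Mon})\equiv\REG$.
\end{prop}
\begin{proof}
Both logics contain $\exists\SOM\equiv\REG$. For the converse, let $L$ be recognized by a homomorphism into a finite monoid $M$. The $Q^\star$-leaf string for $X_1,\dots,X_k$ is the concatenation, over the values of $X_1$, of the leaf strings for $X_2,\dots,X_k$. By induction on $k$, the statement that its image is a given element of $M$ can be expressed by $k$ nested one-variable quantifiers for word problems of $M$. For one variable the two semantics agree. Hence $\SOM(\Qs{\Mon})\le\SOM(\Qo{\Mon})$, and Theorem \ref{GV} applies.
\end{proof}

The next two lemmas will be used again in Section \ref{secvpl}. A \emph{round} consists of a bit chosen by Eve followed by a bit chosen by Adam.

\begin{lem}\label{game}
For each $A\in\ATIME(n)$ there are a constant $c$ and an $\FO(+)$-formula $\theta(Y_1,Z_1,\dots,Y_c,Z_c)$ such that a word $w$ of length $n$ is in $A$ iff Eve wins the following game of $cn$ rounds. In round $(r-1)n+j$, where $1\le r\le c$ and $0\le j<n$, Eve decides whether $j\in Y_r$ and Adam decides whether $j\in Z_r$. Eve wins if $\theta$ holds at the end.
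\end{lem}
\begin{proof}
We may assume that the machine for $A$ makes exactly $c'n$ pairs of binary choices, each an existential one followed by a universal one. Whether a sequence of choices leads to acceptance is decidable in deterministic linear time. Lynch \cite{Lyn} proved that every property of strings in nondeterministic linear time is definable in $\exists\SOM(+)$. Let Eve choose the existentially quantified sets in further rounds, in which Adam's bits are ignored.
\end{proof}

Let $G$ be the alternating group on five points, with identity $\id$, and fix $\sigma\in G\setminus\{\id\}$. Let $M$ be a finite set of moves and $\Phi\colon\{0,1\}^M\to\{0,1\}$. Given $\varphi\colon M^T\to\{0,1\}$, write $[\varphi]$ for the value of the complete $M$-ary tree of depth $T$ with leaf values $\varphi$ and the function $\Phi$ at each inner node.

\begin{lem}\label{barr}
There are an ordered alphabet $\Theta$, a map $\mv\colon\Theta\to M$, and a deterministic automaton over $\Theta$ with state set $G^2$, such that the following holds for all $T$ and $\varphi$. If $\delta\in\Theta^T$ leads from $(g_0,g_1)$ to $(g_0^\delta,g_1^\delta)$, then, in lexicographic order,
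\[ \prod_{\delta\in\Theta^T}g^\delta_{\varphi(\mv(\delta))}=g_{[\varphi]}. \]
\end{lem}
\begin{proof}
By Barrington's theorem \cite{Bar}, for each $(g_0,g_1)$ the function $z\mapsto g_{\Phi(z)}$ is computed by a program over $G$. This is a sequence of instructions, each of which reads one bit of $z$ and yields one of two group elements, and the product of these elements is the result. After inserting trivial instructions, all $|G|^2$ programs read the same sequence of bits. Let $\Theta$ index the instructions, let $\mv(\delta)$ be the index of the bit read by instruction $\delta$, and let $(g_0^\delta,g_1^\delta)$ be its two group elements. This is the case $T=1$. The general case follows by induction, grouping the factors by the first letter of $\delta$.
\end{proof}

\begin{thm}\label{monoid}
Let $W$ be the set of words over $G$ with product $\id$. Then
\[ \Qo{W}\FO(+)\equiv\SOM(\Qs{\Mon},+,\times)\equiv\ATIME(n). \]
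\end{thm}
\begin{proof}
By Theorem \ref{KV} it suffices to define each $A\in\ATIME(n)$ in $\Qo{W}\FO(+)$. Take $c$ and $\theta$ from Lemma \ref{game}. Apply Lemma \ref{barr} with $M=\{0,1\}^2$, with $\Phi$ evaluating one round, with $T=cn$, and with $(g_0,g_1)=(\sigma,\id)$.

Encode the elements of $\Theta\times G^2$ by $k$ bits each, so that the $\Theta$-component is the most significant. An assignment to $ck$ set variables is then a sequence of $cn$ codes, $c$ at each position, and $Q^1$ lists these sequences lexicographically. Call a sequence \emph{correct} if it consists of a word $\delta\in\Theta^{cn}$ in which every letter is paired with the state reached after it. Correctness is first-order. Each stored state depends only on the letters up to its own place, so the correct sequences appear in the lexicographic order of $\delta$.

The move of round $t=(r-1)n+j$ is stored at position $\lfloor t/c\rfloor$, in slot $t\bmod c$. Since $r$ and $c$ are constants, the sets $Y_r$ and $Z_r$ are $\FO(+)$-definable from the assignment, and so $\theta$ can be evaluated. Label a correct sequence by $g_1^\delta$ if $\theta$ holds and by $g_0^\delta$ otherwise. Label all other sequences by $\id$. By Lemma \ref{barr}, the leaf string has product $\id$ iff Eve wins.
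\end{proof}

\section{Complexity results}

\noindent In this section we extend Theorem \ref{main} to the subclasses of $\CFL$.

\begin{thm}\label{classes}
For each class $\CC$ below,
\[ \Leaf(\CC)\equiv\Qo{\CC}\FO\equiv\SOM(\Qo{\CC},+,\times)\equiv\SOM(\Qs{\CC},+,\times), \]
and the class captured is
\begin{enumerate}[\rm(1)]
\item $2^{\cl{LOGDCFL}}$ for $\CC=\cl{DCFL}$,
\item $\NSPACE(n)$ for $\CC=\cl{OCL}$ and $\CC=\cl{LIN}$,
\item $\DSPACE(n)$ for $\CC=\cl{DOCL}$ and $\CC=\cl{DLIN}$,
\item $\ATIME(n)$ for $\CC=\cl{VPL}$.
\end{enumerate}
\end{thm}
\begin{proof}
The first equivalence is Theorem \ref{GV}. For the upper bounds we use induction on formulas, writing free variables on extra tracks of the input. Each of the four complexity classes contains the atomic formulas and is closed under quantification over $O(n)$ bits and under Boolean operations (for $\NSPACE(n)$ see \cite{Imm,Sze}). To evaluate $Q_L$, run a recognizer for $L$ on the leaf string, and compute each letter from its $O(n)$-bit address when it is needed.

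In (2) and (3) the recognizer uses logarithmic space, which is $O(n)$. In (4) it uses alternating time $O(n)$. It guesses each letter that it reads and verifies the guess on a separate universal branch. In (1) we use that, by \cite{Sud}, $2^{\cl{LOGDCFL}}$ is the class of languages of deterministic auxiliary pushdown automata with linear space and time $2^{O(n)}$. Such a machine runs its subroutines on top of its stack.

The lower bound for $\cl{DCFL}$ is Proposition \ref{transfer}. For $\cl{OCL}$ and $\cl{DOCL}$, apply Lemmas \ref{string} and \ref{counter} to the machine of Lemma \ref{cyclic}(2), and let $T$ accept when that machine halts. The remaining lower bounds are Propositions \ref{linear} and \ref{vpl} below.
\end{proof}

\subsection{Linear languages}
A one-turn automaton cannot refill a counter. We therefore store the tape as the distance between two heads.

\begin{prop}\label{linear}
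$\NSPACE(n)\subseteq\Leaf(\cl{LIN})$ and $\DSPACE(n)\subseteq\Leaf(\cl{DLIN})$.
\end{prop}
\begin{proof}
Given $A$, take a machine $U$ and an encoding $h$ from Lemma \ref{cyclic}(2). By Lemma \ref{maps} we may disregard short inputs. Put $r=2\ell+3$, $E=B^r$ and $J=B+3$, and define
\[ Z_0=\square,\qquad Z_{i+1}=Z_i^{\,E-J}\,a_1^{E^i}\cdots a_J^{E^i}. \]
Then $|Z_n|=E^n$. Number the positions of $Z_n$ from $0$. The letter at a position is determined by the first of its $n$ base-$E$ digits that is at least $E-J$, and it is $\square$ if there is none. Hence $w\mapsto Z_{|w|}$ is a leaf map. Call a factor $a_1^{E^i}\cdots a_J^{E^i}$ a block of \emph{level} $i$. There are $(E-J)^{n-1-i}$ such blocks. Each starts at a multiple of $E^i$ whose digit of weight $E^i$ is $E-J$.

Choose $0\le p<r$ and $m$ with $\ell n+p=rm+1$, and let $c_0=\val_B(h(w)1^p)$. The map $w\mapsto\diamond^{c_0}$ is a leaf map. Indeed, $p$ depends only on $n\bmod r$, and among the words $x\in(\{0,\dots,B-1\}^\ell)^n$ we let each $x<h(w)$ contribute $B^p$ letters and $x=h(w)$ contribute $\val_B(1^p)$ letters. For large $n$ we have $m\ge1$ and $n-1-m\ge n/2$. As $E-J\ge B^{r-1}$, the number of blocks of level $m$ is then at least $B^{(\ell+1)n}\ge|Q|B^{\ell n+r}$. This exceeds the length of a shortest halting run.

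We use the leaf map $w\mapsto(\diamond^{c_0}Z_n)^R\,\$\,Z_n$. The automaton pushes everything before $\$$ and never pushes again. The top of its stack is now a \emph{rear} head on $\diamond^{c_0}Z_n$, and its input head is a \emph{front} head on $Z_n$. By default the heads move in lockstep. Once the rear head has passed $\diamond^{c_0}$, the front head is thus $c_0$ positions ahead of it in $Z_n$. We maintain the invariant that this distance $c$ is the value of the tape of $U$. Write $c=dN+c'$ with $N=E^m$ and $c'<N$. In base $E$, the leading digit of $c$ is $d<B$, and all lower digits are at least $B^{r-1}\ge B$.

Each time the rear head enters a block, say of level $i$, the automaton performs a test. While the rear head moves from the first $a_1$ to the first $a_3$, it checks that the front head reads a word in $a_{j+1}^+a_{j+2}^+a_{j+3}^+$ for some $1\le j<B$. If $i=m$, the test succeeds with $j=d$. Conversely, suppose that it succeeds. The word read has length $2E^i+1$ and lies in a single block, of level $i'$ say. So $E^{i'}<2E^i<3E^{i'}$, which forces $i'=i$. Comparing the positions at which the two heads started shows that the digit of $c$ of weight $E^i$ is $j$. Since $1\le j<B$, we get $i=m$ and $j=d$.

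After a successful test the automaton carries out a transition $(q,d)\to(q',d')$ of $U$. Let $O$ be the position of the rear head. The front head is at $O+dN+c'$, in the run of $a_{d+3}$. Move it to the start of the next run, which takes $N-c'$ steps, and move the rear head $B$ steps for each of these. Then advance the front head alone to the first $a_J$, at $O+BN$, and $d'$ steps further. Both heads are still in the same block, and their distance is
\[ BN+d'-B(N-c')=Bc'+d', \]
as required by \eqref{step}. Lockstep now resumes.

Thus every block of level $m$ performs one step of $U$, and no other block changes the distance. The automaton accepts if $U$ has halted by the end of the input. It is deterministic if $U$ is. Adding a neutral letter and applying Lemma \ref{maps} completes the proof.
\end{proof}

\subsection{Visibly pushdown languages}\label{secvpl}
A visibly pushdown automaton cannot vary the distance between the two heads. Instead we use a fixed alignment of two words to link position $i$ of an assignment to positions $2i$ and $2i+1$, and we show that these links suffice for $\ATIME(n)$. Our leaf language is
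\[ V=\{g_p\cdots g_1c_1\cdots c_q\mid q\le p,\ g_j\in G,\ c_j\in\{0,1\},\ g_1^{c_1}\cdots g_q^{c_q}=\id\}, \]
with a neutral letter added. It is visibly pushdown: the letters of $G$ are pushed and the bits cause pops.

In this subsection we index words from the right, $x=x_{n-1}\cdots x_0$. Let $\Delta=\{0,\dots,b-1\}$ and $\Sigma\subseteq\Delta\setminus\{0\}$, and fix maps $\pi,\pi_0,\pi_1\colon\Delta\to\Delta$ and $\iota\colon\Delta\to\Delta^3$. We call $x\in\Delta^n$ \emph{admissible} for $w\in\Sigma^n$ if
\[ \iota(x_{n-1})\cdots\iota(x_0)=w0^{2n},\qquad \pi_0(x_i)=\pi(x_{2i}),\qquad \pi_1(x_i)=\pi(x_{2i+1})\quad(i<n), \]
where $\pi(x_p)$ is read as $0$ for $p\ge n$.

\begin{lem}\label{conv}
Let $\mu(w,x)\in G$ be computed by a finite automaton. There is a leaf map $f$ such that $f(w)\in V$ iff the product of $\mu(w,x)$ over the admissible words $x$, in lexicographic order, is $\id$.
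\end{lem}
\begin{proof}
Define $O(w)=b\cdot\val_{b^3}(w0^{2n})$ and
\begin{align*}
F(x)&=\sum_{i<n}\bigl(x_ib^{9i+8}+\pi(x_i)b^{3i}\bigr),\\
F'(x)&=\sum_{i<n}\bigl(x_ib^{9i+8}+(\pi_0(x_i)+b^3\pi_1(x_i))\,b^{6i}+b\val_{b^3}(\iota(x_i))\,b^{9i}\bigr).
\end{align*}
No carries occur in base $b$, neither in $O(w)+F(x)$ nor in $F'(y)$. Compare their digits at the exponents congruent to $2$, $1$ and $0$ modulo $3$. This shows that
\begin{equation}\label{match}
O(w)+F(x)=F'(y)\iff x=y\text{ and }x\text{ is admissible for }w.
\end{equation}

Both $F$ and $F'$ have the form $\sum_i(x_ib^{9i+8}+\gamma(x_i,i))$, where
\[ \gamma(\xi,i)=\alpha_3b^{3i}+\alpha_6b^{6i}+\alpha_9b^{9i} \]
and the $\alpha_e\ge0$ are integers that depend only on $\xi$ and have sum less than $b^8$. For a function of this form, consider the word of length $b^{9n}$ that has a label computed by a finite automaton from $(w,x)$ at the position given by $x$, and $\square$ elsewhere. We claim that it is given by a leaf map. It is the word $Y(\epsilon)$ of the following recursion on prefixes $y$ of $x$. If $|y|=n$, then $Y(y)$ is the label. If $|y|=n-i-1$, then
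\[ Y(y)=\prod_{\xi\in\Delta}\square^{\gamma(\xi,i)}\;Y(y\xi)\;\square^{\,b^{9i+8}-b^{9i}-\gamma(\xi,i)}. \]
Both exponents are combinations of the numbers $b^{ei}$ and $b^{9i}-b^{ei}$, for $e\in\{3,6,9\}$, with nonnegative integer coefficients independent of $i$. These numbers count the words of length $i$ over $b^9$ letters that do, respectively do not, stay within a fixed set of $b^e$ letters. So each gap is produced by a fixed number of additional branches, which proves the claim. The recursion also shows that the positions increase with the lexicographic order of $x$.

Let $u(w)$ be $\id^{\,O(w)}$ followed by the word for $F$, with labels $\mu(w,x)$ and $\square=\id$. The prefix is given by a leaf map, because $O(w)$ is $b$ times the number of pairs $(y,y')\in\{0,\dots,b^3-1\}^n\times\{0,\dots,b^6-1\}^n$ with $y<w$. Let $v(w)$ be the word for $F'$, with all labels $1$ and $\square=0$. By \eqref{match}, the map $f(w)=u(w)^Rv(w)$ is as required.
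\end{proof}

A \emph{halving automaton} has a finite control, a finite alphabet $\Lambda$ containing the input letters, and a constant $\rho$. On an input of length $m=2^s$ it makes $s$ passes. In each pass it scans the current word from left to right, two letters at a time. For each pair, Eve and Adam play $\rho$ rounds, and the automaton then changes its state and writes one letter. This step depends on the state, the pair, the $2\rho$ bits played, and whether the pair is the last of the pass. The letters written form the word for the next pass. The input is accepted if Eve can force an accepting state at the end.

\begin{lem}\label{halving}
For each $A\in\ATIME(n)$ there is a halving automaton that agrees with $A$ on all words whose length is a sufficiently large power of two.
\end{lem}
\begin{proof}
Take $c$ and $\theta$ from Lemma \ref{game}, with $\theta$ in prenex form. For a constant number of passes nothing is discarded: a letter written in pass $p$ records $2^p$ input letters and all bits chosen so far for their positions. The first $c$ passes play the game of Lemma \ref{game}. Then each quantifier of $\theta$ gets one pass. In it Eve (for $\exists$) or Adam (for $\forall$) chooses a set $X$, and the variable receives the value $\min(X\cup\{m-1\})$. A finite $\Lambda$ and a constant $\rho$ suffice for this, unused bits being ignored.

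The next pass evaluates the atoms that do not involve $+$. For each atom $x+y=z$, it writes into every letter the sum of $[j<x]+[j<y]-[j<z]$ over the positions $j$ covered by that letter. These integers lie in a fixed interval $[-\kappa,\kappa]$, and the atom holds iff their total is zero.

Each later pass starts with carry $\varepsilon=0$ and replaces a pair $\alpha,\beta$ by $\gamma$, where
\[ \alpha+\beta+\varepsilon=2\gamma+\varepsilon' \]
and $\varepsilon'\in\{0,1\}$ is the new carry. Again $\gamma\in[-\kappa,\kappa]$. The old total is twice the new total plus the last carry of the pass. So the atom holds iff all these last carries and the final single integer are zero. The automaton does this for all atoms in parallel and then evaluates the matrix of $\theta$.
\end{proof}

\begin{prop}\label{vpl}
$\ATIME(n)\subseteq\Leaf(V)$.
\end{prop}
\begin{proof}
Let $A\in\ATIME(n)$. As before, we may assume that $n=|w|$ is large. Let $2m$ be the largest power of two below $n$, so that $2m<n\le4m$. Cut $w0^{2n}$ into triples $I_{n-1},\dots,I_0$, and put $I_p=000$ for $p\ge n$. Note that $I_p=000$ also for $p<m$. Define
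\[ \hat w=\lambda_{2m-1}\cdots\lambda_m,\qquad\lambda_i=(I_{2i+1},I_{2i},I_i). \]
The word $\hat w$ contains all of $I_{4m-1},\dots,I_m$, so $w$ can be recovered from it in time $O(m)$. By Lemma \ref{halving}, some halving automaton accepts $\hat w$ iff $w\in A$.

Denote the letters that it writes by $\lambda_{m-1},\dots,\lambda_1$. Then step $i$ reads $\lambda_{2i+1}\lambda_{2i}$ and writes $\lambda_i$, and it ends a pass iff $i$ is a power of two. Apply Lemma \ref{barr} with $M=\{0,1\}^{2\rho}$, with $\Phi$ evaluating $\rho$ rounds, with $T=m-1$, and with $(g_0,g_1)=(\sigma,\id)$.

Let $\Delta$ consist of the tuples $(\delta,I,P,\lambda,k_0,k_1)$, where $\delta\in\Theta$, $I\in(\Sigma\cup\{0\})^3$, $P\in\{0,1\}$ and $\lambda\in\Lambda$. Each of $k_0,k_1$ is either $0$ or a positive code of a triple $(I,P,\lambda)$. Order the tuples with $\delta$ as the most significant component and number them $0,\dots,b-1$. Let $\pi$ return the code of $(I,P,\lambda)$, and let $\pi_0$, $\pi_1$ and $\iota$ return $k_0$, $k_1$ and $I$.

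In an admissible word, the components $I_i$ are the triples defined above. Moreover, the letter $x_i$ shows whether positions $2i$ and $2i+1$ exist, and it shows their components $I$, $P$ and $\lambda$. On admissible words, a finite automaton can therefore check the following conditions.
\begin{enumerate}[\rm(a)]
\item $P_0=0$ and $P_1=1$, and for $i\ge1$ we have $P_{2i}=P_i$ and $P_{2i+1}=0$ whenever these positions exist. Thus $P$ marks the powers of two, and the two leftmost marks are at $2m$ and $m$.
\item For $m\le i<2m$, $\lambda_i=(I_{2i+1},I_{2i},I_i)$.
\item For $1\le i<m$, $\lambda_i$ is the letter written in step $i$ when the moves are $\mv(\delta_{m-1}),\dots,\mv(\delta_i)$.
\item All other $\lambda_i$, and all $\delta_i$ with $i=0$ or $i\ge m$, have a fixed default value.
\end{enumerate}
For each $\delta=\delta_{m-1}\cdots\delta_1$, exactly one admissible word $x$ satisfies these conditions. Its letter $x_i$ depends only on $w$ and the $\delta_p$ with $p\ge i$. So these words appear in the lexicographic order of $\delta$.

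For such a word let $\mu(w,x)=g_1^\delta$ if the halving automaton ends in an accepting state, and $\mu(w,x)=g_0^\delta$ otherwise. If the check fails, let $\mu(w,x)=\id$. By Lemma \ref{barr}, the product of $\mu(w,x)$ over the admissible words is $\id$ iff $w\in A$. Lemmas \ref{conv} and \ref{maps} finish the proof.
\end{proof}

Table \ref{tab} collects the results. Each entry holds for a single quantifier and for nested quantifiers, and under both semantics. (For $Q^\star$, note that our lower bounds carry over when the input positions are shared among the variables by definable arithmetic, as in \cite{KV}; without arithmetic the table refers to $Q^1$, except in the first and last rows.)

\begin{table}[ht]
\caption{Summary of the results}\label{tab}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Languages & Built-in $<$ & Built-in $+,\times$ & Result\\
\hline\hline
$\REG$ & $\REG$ & $\ATIME(n)$ & \cite{GV,KV}, Prop.~\ref{reg}, Thm~\ref{monoid}\\
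$\cl{VPL}$ & $\ATIME(n)$ & $\ATIME(n)$ & Thm~\ref{classes}\\
$\cl{DOCL}$, $\cl{DLIN}$ & $\DSPACE(n)$ & $\DSPACE(n)$ & Thm~\ref{classes}\\
$\cl{OCL}$, $\cl{LIN}$ & $\NSPACE(n)$ & $\NSPACE(n)$ & Thm~\ref{classes}\\
$\cl{DCFL}$ & $2^{\cl{LOGDCFL}}$ & $2^{\cl{LOGDCFL}}$ & Thm~\ref{classes}\\
$\CFL$ & $2^{\LOGCFL}$ & $2^{\LOGCFL}$ & \cite{KV}, Thm~\ref{main}\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}

\noindent Both questions raised in \cite{KV} are now answered, and among the classes in Table \ref{tab} only the regular languages gain anything from built-in arithmetic. Two finer questions remain.

First, our lower bounds use specially constructed leaf languages. For which individual context-free languages $L$ with a neutral letter does $\Qo{L}\FO\equiv\Qo{L}\FO(+,\times)$ hold?

Second, Theorem \ref{hier} shows that the number of set variables induces an infinite hierarchy inside $\Qo{\Grp}\FO$. We do not know whether every additional variable increases the expressive power.

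\end{document}
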